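\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Curved Analogues of Invariant Bilinear Differential Pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kroeske constructed invariant bilinear differential pairings on parabolic geometries under conditions on the central characters of both arguments. We show that it suffices for one argument, or the adjoint of the target, to admit no invariant linear operator of low order on the homogeneous model. This holds for every semisimple group and every Cartan connection. We then ask whether any condition is needed. For projective structures and for conformal structures in odd dimensions none is: every flat pairing has a curved analogue. In every even dimension $n\geq4$, however, there are three conformal density bundles with a three-dimensional space of flat pairings, no non-zero element of which has a curved analogue.
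\end{abstract}

\section{Introduction}

\subsection{The question}
On the projective line, sections of $\mathcal{O}(q)$ and $\mathcal{O}(q')$ have a unique invariant pairing of order $t$, up to scale, as soon as \emph{one} of $q,q'$ lies outside $\{0,\dots,t-1\}$. The excluded weights are those that admit an invariant linear operator of positive order at most $t$.

For a parabolic geometry of type $(G,P)$ and irreducible bundles $V,W,E$, the expected number of pairings $\Gamma(V)\times\Gamma(W)\to\Gamma(E)$ of weighted order $t$ is the multiplicity $m$ of $\E$ in $\U_t(\p_+)\otimes\V\otimes\W$. Main result 4 of Kroeske's thesis \cite{k} produces an $m$-parameter family under two assumptions. The Lie algebra has to be classical or $G_2$. Moreover, for \emph{both} $\V$ and $\W$, the top composition factor of an auxiliary tractor module (the $M$-module) must differ in central character from all the other factors. The thesis asks whether every excluded case is explained by an invariant linear operator, and whether some flat pairings have no curved analogue.

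\subsection{The results}
Let $d(\V)\leq\infty$ be the least positive weighted order of a non-zero invariant linear operator on $G/P$ from $V$ to an irreducible bundle. Let $E^\dagger$ be the target's dual tensored with the volume densities, and put
$$d=\max\{d(\V),d(\W),d(\E^\dagger)\}.$$
\begin{enumerate}
\item For any $(G,P)$, the space of flat pairings has dimension at least $m$, and exactly $m$ if $t<d$. If $t\leq d+1$, every flat pairing has a curved analogue. For fixed $V$, the condition $t<d(\V)$ is the best possible one for the dimension count (Theorem~\ref{one}).
\item For projective structures and odd dimensional conformal structures, every flat pairing has a curved analogue, whatever the bundles and the order (Theorem~\ref{two}).
\item The existence of an $m$-parameter family without any hypothesis is false. For conformal structures in every even dimension $n\geq4$, all invariant pairings $\cE[1]\times\cE[1]\to\cE[-n-2]$ vanish in the flat case, although $m=1$ (Theorem~\ref{three}).
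\end{enumerate}
So for conformal structures of dimension $n\geq3$, the exclusions in \cite{k} can be dropped altogether if and only if $n$ is odd.

\subsection{Earlier work and outline}
Invariant quantizations are special pairings. They were constructed on curved AHS structures, away from coincidences of Casimir eigenvalues, by \v{C}ap and \v{S}ilhan \cite{cs}; see also Mathonet and Radoux \cite{mr}. For conformal densities, \v{S}ilhan \cite{si} and Michel \cite{mi} related the critical weights to invariant operators on symbols. The flat pairings of conformal densities were classified by Ovsienko and Redou \cite{or} and Clerc \cite{cl}. Case, Lin and Yuan \cite{cly} constructed curved versions of them, of order at most $n$ when $n$ is even.

The theorem of Graham \cite{gr} and Gover and Hirachi \cite{gh} says that $\Delta^k$ has no curved analogue for even $n\geq 4$ and $k>n/2$. This already gives single pairings without one, namely $(f,h)\mapsto h\Delta^kf$ with $h$ of weight $0$. It does not exclude other curved pairings between the same bundles.

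Section 2 fixes the definitions and Section 3 treats the homogeneous model. Section 4 lifts pairings to the semi-holonomic Verma modules of Eastwood and Slov\'ak \cite{es} (see \cite{ss} for a recent account). Sections 5 and 6 deal with projective and conformal geometry.

\section{Background}

\subsection{Pairings on the homogeneous model}
Let $G$ be a real semisimple Lie group and $P=G_0\ltimes\exp\p_+$ a parabolic subgroup, with grading $\g=\g_-\oplus\g_0\oplus\p_+$. Representations are complex. The letters $\V,\W,\E$ denote finite dimensional irreducible $P$-modules, and $V,W,E$ the associated bundles. The grading element acts on $\V$ by a scalar $e(\V)$. We write $\U_j(\p_+)$ for the part of degree $j$ of the enveloping algebra.

\begin{definition}
A {\bf graded module} is a $P$-module $A=\bigoplus_{j\geq0}A_j$ in which every $A_j$ is a finite dimensional completely reducible $G_0$-module and $\g_iA_j\subset A_{j-i}$ for $i>0$. We call $j$ the {\bf depth}.
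\end{definition}

Tensor products of graded modules are graded. The generalized Verma module $M(\V)=\U(\g)\otimes_{\U(\p)}\V^*$ is graded by $M(\V)_j=\U_{-j}(\g_-)\otimes\V^*$. It is dual to the jets of sections of $V$ at the origin of $G/P$. Hence $d(\V)$ is the least $j>0$ for which $M(\V)_j$ contains a non-zero $\p_+$-invariant vector. In the same way, the space of {\bf flat pairings}, that is, of $G$-invariant bilinear differential pairings on $G/P$, is
\begin{align}\label{flat}
\mathbb{P}_G(V\times W,E)&=\Hom_P\big(\E^*,M(\V)\otimes M(\W)\big)\notag\\
&=\Hom_{G_0}\big(\E^*,(M(\V)\otimes M(\W))_t^{\p_+}\big),
\end{align}
where $t=e(\E)-e(\V)-e(\W)$ is the {\bf weighted order}. We assume that $t$ is a non-negative integer, since otherwise this space is zero, and we put
$$m=\dim\Hom_{G_0}(\U_t(\p_+)\otimes\V\otimes\W,\E).$$

\subsection{Invariance}
An {\bf invariant pairing} on the geometries $(\cG,\omega)$ of type $(G,P)$ is given by a universal formula whose value does not depend on the choice of Weyl structure. The formula is a finite sum of $G_0$-invariant contractions of covariant derivatives of the two sections, of the torsion and curvature of the Weyl connection, and of the Rho-tensor. Iterated derivatives along the vector fields $\omega^{-1}(X)$ can be expanded in these terms \cite{cds}. For conformal structures we use the Levi-Civita connections of the metrics in the conformal class. An invariant pairing is a {\bf curved analogue} of its restriction to $G/P$.

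\subsubsection*{Remark}
Let $\delta$ be the character of $P$ that induces the volume densities, so that $\E^\dagger=\E^*\otimes\delta$. Integration by parts,
$$\int\langle\eta,B(s_1,s_2)\rangle=\int\langle B^\dagger(\eta,s_2),s_1\rangle,$$
is a bijection between pairings $V\times W\to E$ and pairings $E^\dagger\times W\to V^\dagger$. It preserves flat pairings, invariant pairings and the relation of being a curved analogue, and it does not change $t$ or $m$. The three modules $\V,\W,\E^\dagger$ therefore play symmetric roles.

\section{The homogeneous case}

We grade Lie algebra cohomology by depth. A cochain has depth $t$ if it maps $\g_{i_1}\wedge\dots\wedge\g_{i_q}$ into depth $t-i_1-\dots-i_q$. The statement about invariants in the next lemma is a version of a familiar fact on intertwining operators for irreducible Verma modules \cite{ets}.

\begin{lemma}\label{coinduced}
Let $A$ be a graded module with $A_j=0$ for $j<a$, and suppose that $t-a<d(\V)$. Then
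$$(M(\V)\otimes A)_t^{\p_+}\cong\V^*\otimes A_t\quad\text{as $G_0$-modules},\qquad H^1(\p_+,M(\V)\otimes A)_t=0.$$
\end{lemma}
\begin{proof}
For a graded $G_0$-module $F$, let $I(F)=\bigoplus_{i,j}\Hom(\U_j(\p_+),F_i)$. The summand shown has depth $i+j$, and $Z\in\p_+$ acts by $(Z\phi)(x)=\phi(xZ)$. The graded dual of $I(F)$ is a free $\U(\p_+)$-module. So $I(F)^{\p_+}=F$ and $H^1(\p_+,I(F))=0$.

Let $\pi:M(\V)\to\V^*$ be the projection to depth zero, and define a homomorphism
$$\iota:M(\V)\to I(\V^*),\qquad\iota(y)(x)=\pi(xy).$$
Its kernel is a graded submodule with nothing in depth zero. The elements of least depth in the kernel are $\p_+$-invariant, so $\iota$ is injective in all depths below $d(\V)$. Since $\g_{-i}\cong\g_i^*$, both sides have the same dimension in each depth. Hence $\iota$ is bijective in depths below $d(\V)$.

The depth $t$ part of the cochain complex of $M(\V)\otimes A$ involves only $M(\V)_j$ with $j\leq t-a$. We may therefore replace $M(\V)$ by $I(\V^*)$. Finally, consider the homomorphism
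$$I(\V^*)\otimes A\to I(\V^*\otimes A),\qquad\xi\mapsto\big(x\mapsto(\mathrm{ev}_1\otimes\mathrm{id})(x\xi)\big),$$
where $\mathrm{ev}_1$ is evaluation at $1\in\U(\p_+)$. It is triangular with respect to the depth in $A$, with the identity on the diagonal. So it is an isomorphism, and both claims follow.
\end{proof}

\begin{proposition}\label{count}
\begin{enumerate}
\item If $t<d(\V)$, then $\dim\mathbb{P}_G(V\times W,E)=m$.
\item In all cases $\dim\mathbb{P}_G(V\times W,E)\geq m$.
\item If $\W$ is trivial, $t\geq1$, and there is a non-zero invariant linear operator $L:\Gamma(V)\to\Gamma(E)$ on $G/P$, then $\dim\mathbb{P}_G(V\times W,E)\geq m+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first claim, apply Lemma~\ref{coinduced} with $A=M(\W)$ to (\ref{flat}). The $G_0$-module $\V^*\otimes M(\W)_t$ is dual to $\U_t(\p_+)\otimes\V\otimes\W$.

Next put $\V_z=\V\otimes\delta^z$ and $\E_z=\E\otimes\delta^z$ for $z\in\R$. We claim that $d(\V_z)>t$ for all but finitely many $z$. An invariant vector of depth between $1$ and $t$ gives a highest weight vector of weight $\lambda_z-\beta$. Here $\lambda_z$ is a highest weight of $\V_z^*$, and $\beta$ belongs to a finite set independent of $z$. Each such $\beta$ is a sum of positive roots, at least one of which is a root of $\p_+$. The Casimir operator forces $2(\lambda_z+\rho,\beta)=(\beta,\beta)$, where $\rho$ is half the sum of the positive roots. The weight of $\delta$ is the sum of the roots of $\p_+$. It is orthogonal to the roots of $\g_0$ and has positive product with those of $\p_+$. So each of these equations has at most one solution $z$, which proves the claim.

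By (\ref{flat}), $\mathbb{P}_G(V_z\times W,E_z)$ is the solution space of linear equations on a fixed finite dimensional space, with coefficients polynomial in $z$. Its dimension is $m$ for generic $z$, and hence at least $m$ for $z=0$.

If $\W$ is trivial and $t\geq1$, add the linear equations $B(\,\cdot\,,1)=0$. They hold automatically when $d(\V_z)>t$, because $B(\,\cdot\,,1)$ is an invariant operator of weighted order $t$. So at $z=0$ they still leave a space of dimension at least $m$. The pairing $(s,h)\mapsto hLs$ lies outside this space.
\end{proof}

\section{The curved case}

\subsection{Semi-holonomic modules}
Let $\bar\g$ be the Lie algebra generated by the vector space $\g$, subject only to the relations that $[Z,X]$ has its usual value for $Z\in\p$ and $X\in\g$. The grading and the action of $P$ extend to $\bar\g$. Let $\mathfrak r$ be the kernel of the projection $\bar\g\to\g$.

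If $\mathfrak f\subset\bar\g$ is the subalgebra generated by $\g_-$, induction on the length of brackets gives $[\p,\mathfrak f]\subset\mathfrak f+\p$. Hence $\bar\g=\mathfrak f\oplus\p$. In particular, $\bar\g$ is finite dimensional in each degree and agrees with $\g$ in degrees $\geq-1$. Thus $\mathfrak r$ lies in degrees $\leq-2$.

The {\bf semi-holonomic Verma module} \cite{es} is the graded module
$$\bar M(\V)=\U(\bar\g)\otimes_{\U(\p)}\V^*.$$
It projects onto $M(\V)$.

\begin{lemma}\label{lift}
Every $P$-homomorphism $\E^*\to\bar M(\V)\otimes\bar M(\W)$ defines an invariant pairing on all Cartan geometries of type $(G,P)$. This is a curved analogue of the flat pairing obtained by projecting to $M(\V)\otimes M(\W)$.
\end{lemma}
\begin{proof}
For $Z\in\p$ we have $[\omega^{-1}(Z),\omega^{-1}(X)]=\omega^{-1}([Z,X])$. So $\omega^{-1}$ extends to a homomorphism from $\bar\g$ to the vector fields on $\cG$. View a section of $V$ as an equivariant function $s:\cG\to\V$. At $u\in\cG$ it defines the linear form
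$$j_us:x\otimes v^*\mapsto\langle v^*,(xs)(u)\rangle$$
on $\bar M(\V)$. Equivariance shows that this is well defined and that $j_{up}s=j_us\circ p$ for $p\in P$. Pulling $j_us_1\otimes j_us_2$ back to $\E^*$ therefore gives a section of $E$. In the flat case $j_us$ factors through $M(\V)$ and is the ordinary jet of $s$.
\end{proof}

The next lemma is the key step. The difference between $\bar M(\V)$ and $M(\V)$ is built out of copies of $M(\V)$ itself.

\begin{lemma}\label{filtration}
The kernel $K$ of $\bar M(\V)\otimes\bar M(\W)\to M(\V)\otimes M(\W)$ has a filtration by graded submodules, finite in each depth, whose successive quotients have the form $M(\V)\otimes A$ with $A_0=A_1=0$.
\end{lemma}
\begin{proof}
Let $\mathfrak a=\mathfrak r\,\U(\mathfrak r)$. It is stable under $P$, and $\mathfrak a^j$ lies in depths $\geq2j$. Apply the Poincar\'e--Birkhoff--Witt theorem to the vector space decomposition $\bar\g=\mathfrak r\oplus\g_-\oplus\p$. It shows that $\bar M(\V)$ is a free $\U(\mathfrak r)$-module with $\bar M(\V)/\mathfrak a\bar M(\V)=M(\V)$. Multiplication therefore gives isomorphisms
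$$(\mathfrak a^j/\mathfrak a^{j+1})\otimes M(\V)\cong\mathfrak a^j\bar M(\V)/\mathfrak a^{j+1}\bar M(\V),$$
and these are $P$-equivariant.

Filter $K$ by $K^j=\mathfrak a^j\bar M(\V)\otimes\bar M(\W)$ for $j\geq1$. The quotient $K/K^1$ is $M(\V)\otimes\mathfrak a\bar M(\W)$. The quotient $K^j/K^{j+1}$ is $M(\V)\otimes(\mathfrak a^j/\mathfrak a^{j+1})\otimes\bar M(\W)$.
\end{proof}

\subsection{The main result}

\begin{theorem}[Main result 1]\label{one}
Let $G$ be a semisimple Lie group, $P$ a parabolic subgroup, and $\V,\W,\E$ irreducible $P$-modules. Put $d=\max\{d(\V),d(\W),d(\E^\dagger)\}$.
\begin{enumerate}
\item We have $\dim\mathbb{P}_G(V\times W,E)\geq m$, with equality if $t<d$.
\item If $t\leq d+1$, every flat pairing has a curved analogue on all Cartan geometries of type $(G,P)$. In particular there are $m$ invariant pairings whose flat restrictions are linearly independent.
\item Fix $\V$ and an integer $t_0\geq 0$. Then $\dim\mathbb{P}_G(V\times W,E)=m$ for all $\W$ and $\E$ with $t\leq t_0$ if and only if $t_0<d(\V)$.
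\end{enumerate}
\end{theorem}
\begin{proof}
Parts 1 and 3 follow from Proposition~\ref{count} and the symmetry between $\V,\W,\E^\dagger$. In part 2 the same symmetry lets us assume $d=d(\V)$, so that $t-2<d(\V)$. By Lemma~\ref{coinduced} with $a=2$, each quotient in Lemma~\ref{filtration} has vanishing first cohomology in depth $t$. Hence $H^1(\p_+,K)_t=0$. By the long exact sequence, the map
$$(\bar M(\V)\otimes\bar M(\W))^{\p_+}_t\longrightarrow(M(\V)\otimes M(\W))^{\p_+}_t$$
is surjective. Both sides are completely reducible $G_0$-modules, so every homomorphism in (\ref{flat}) lifts. Now apply Lemma~\ref{lift}.
\end{proof}

\subsection{Comparisons}

\subsubsection*{Remark}
The $M$-module of $\V$ has $\U_j(\p_+)\otimes\V$ as its $j$-th slot for $j\leq M$ \cite[Proposition 7]{k}. An invariant operator of weighted order $j$ gives a component of this slot with the central character of $\V$. The hypotheses of \cite[Main result 4]{k} therefore imply both $t<d(\V)$ and $t<d(\W)$, and that result is contained in Theorem~\ref{one}. The number $d(\V)$ is the first depth in which the contravariant form on $M(\V)$ degenerates, so it can be read off from Jantzen's determinant formula \cite{j}.

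\subsubsection*{Example 1}
It is conjectured in \cite[\S5.2.3]{k} that a coincidence of central characters in an $M$-module always comes with a non-zero flat invariant operator from $V$ to some composition factor. This is false, so Theorem~\ref{one} is out of reach of a separation by central characters.

Take spinors of conformal weight $-\frac12$ in dimension three. Here $\g$ has type $B_2$, and the highest weight $\lambda$ of $\V^*$ satisfies $\lambda+\rho=(1,1)$. The only other $\p$-dominant weight $\mu$ with this central character has $\mu+\rho=(-1,1)$. It is a spinor type and occurs once in $M(\V)$, in depth two, so it occurs in every $M$-module with $M\geq2$. The only candidate for an operator is thus $\psi\mapsto\nabla^a\nabla_a\psi$. In its conformal variation, the part containing $\nabla\psi$ is a non-zero multiple of $\gamma^{[a}\gamma^{b]}\Upsilon_a\nabla_b\psi$, so it is not invariant. Hence $d(\V)=\infty$, and Theorem~\ref{one} applies to this $V$ with every $W$ and $E$.

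\subsubsection*{Example 2}
For conformal densities in even dimension $n\geq4$, the classification of flat operators \cite{bc} gives $d(\cE[w])=\infty$ unless $w+n/2$ is a positive integer. So the flat pairings $\cE[w_1]\times\cE[w_2]\to\cE[-n-w_3]$ have curved analogues, however large their order, unless all three numbers $w_i+n/2$ are positive integers.

\section{Projective and odd dimensional conformal geometry}

In this section no condition is placed on the bundles. Suppose that for every $u\in\cG$ we have a map $\Phi_u$ from a neighbourhood of $P$ in $G$ to $\cG$ such that, for $p\in P$ and $a\in G$ close to $P$,
\begin{equation}\label{chart}
\Phi_u(e)=u,\qquad\Phi_u(ap)=\Phi_u(a)p,\qquad\Phi_{up}(a)=\Phi_u(pa).
\end{equation}
Suppose also that $\Phi_u(a)=ua$ on the homogeneous model. For a flat pairing $B$ put
\begin{equation}\label{transfer}
\bar B(s_1,s_2)(u)=B(s_1\circ\Phi_u,s_2\circ\Phi_u)(e).
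\end{equation}
The second identity in (\ref{chart}) makes $s_i\circ\Phi_u$ a local section on $G/P$. The third identity and the invariance of $B$ make $\bar B(s_1,s_2)$ equivariant. On the model $\bar B=B$. So $\bar B$ is a curved analogue of $B$, provided that the Taylor coefficients of $s\circ\Phi_u$ are given by universal formulae.

\subsection{Projective geometry}
The special behaviour of symmetrized invariant derivatives in projective geometry was used for quantization by Mathonet and Radoux \cite{mr}. We need it in the following form. Write $\mathrm{Fl}^Y$ for the flow of $\omega^{-1}(Y)$.

\begin{lemma}\label{projective}
For any Cartan geometry modelled on projective space or on its double cover, the maps
$$\Phi_u(\exp(Y)p)=\mathrm{Fl}^Y_1(u)p,\qquad Y\in\g_{-1},\ p\in P,$$
satisfy (\ref{chart}).
\end{lemma}
\begin{proof}
Only the third identity needs proof, and we may take $a=\exp Y$. An element $p\in P$ maps lines through the origin to lines through the origin. Hence
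$$p\exp(rY)=\exp(\phi(r)Y')b(r)$$
with $Y'\in\g_{-1}$, a real function $\phi$ with $\phi(0)=0$, and a curve $b$ in $P$ with $b(0)=p$. The curve $c(r)=\Phi_u(p\exp(rY))=\mathrm{Fl}^{Y'}_{\phi(r)}(u)b(r)$ starts at $up$ and satisfies
$$\omega(\dot c)=\dot\phi\,\mathrm{Ad}(b^{-1})Y'+b^{-1}\dot b.$$
The right side is the left logarithmic derivative of $p\exp(rY)$, which is $Y$. Therefore $c(1)=\mathrm{Fl}^Y_1(up)=\Phi_{up}(\exp Y)$.
\end{proof}

\subsection{Conformal geometry}
Let $n\geq3$ be odd. We use the following facts from \cite[Chapters 2 and 3]{fg}. A conformal manifold has an ambient metric $\tilde g$ on a manifold $\tilde{\mathcal M}$ of dimension $n+2$. It is homogeneous of degree two, and its Euler field $X$ satisfies $\tilde\nabla X=\mathrm{id}$. The cone of metrics is $\{\tilde g(X,X)=0\}$. The infinite jet of $\tilde g$ along this cone is unique up to homogeneous diffeomorphisms fixing the cone. In the normal form determined by a metric in the conformal class, this jet is given by universal polynomials in the curvature and its covariant derivatives. For the model, $\tilde g$ is flat.

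Since $X$ inserts trivially into the curvature, $T\tilde{\mathcal M}$ descends with its metric and connection to a bundle $\mathcal T$ over $\tilde{\mathcal M}/\R_+$. Give $\R^{n+2}$ an inner product of the ambient signature, and fix a null vector $e_0$. Let $\tilde\cG$ be the bundle of unit volume frames $u:\R^{n+2}\to\mathcal T_x$ that send the ray of $e_0$ to the ray of $X$. Because $\tilde\nabla X=\mathrm{id}$, the connection on $\mathcal T$ restricts to a Cartan connection on $\tilde\cG$, modelled on the projective sphere. The isometric frames in $\tilde\cG$ lie over the cone, and they form the conformal Cartan bundle $\cG$ \cite{cg}.

Apply Lemma~\ref{projective} to $\tilde\cG$. Along a flow line of $\omega^{-1}(Y)$ the frame $\mathrm{Fl}^Y_r(u)\exp(-rY)$ is parallel, and $\tilde g$ is parallel. Hence
$$\Phi_u(a)^*\tilde g=a^*(u^*\tilde g).$$
This is the comparison used for holonomy reductions in \cite{cgh}. If $u\in\cG$ and $a$ is orthogonal, it follows that $\Phi_u(a)\in\cG$. So the maps $\Phi_u$ restrict to maps with the properties (\ref{chart}) for the conformal geometry. They lift to the spin cover if there is one.

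The Taylor coefficients of $s\circ\Phi_u$ at $e$ are polynomial in the jet of $\tilde g$ at a point of the cone, and linear in the jet of $s$. By the facts quoted above, (\ref{transfer}) is a universal formula that depends only on the conformal structure. In the projective case the Taylor coefficients are the symmetrized derivatives of $s$ along the fields $\omega^{-1}(Y)$. We have proved the following.

\begin{theorem}[Main result 2]\label{two}
For projective structures, and for conformal structures of odd dimension $n\geq3$, every flat pairing has a curved analogue. In particular, for all irreducible $V,W,E$ there are $m$ invariant pairings whose flat restrictions are linearly independent.
\end{theorem}

\section{Even dimensional conformal geometry}

Let $n=2N\geq4$ and $k=N+2$. We study the pairings
\begin{equation}\label{triple}
\cE[1]\times\cE[1]\to\cE[-n-2].
\end{equation}
Here $t=2k$ and $m=1$. We write $\Box$ for the flat Laplacian.

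\subsection{The flat pairings}
The next lemma is a case of Clerc's classification \cite{cl}, and recursions like the one in its proof appear in \cite{cly}. We include the argument for completeness. Put
$$D(F,h)=\frac{\Box(Fh)}{k-1}-\frac{(\Box F)h}{k}+\frac{F\Box h}{k-2}.$$

\begin{lemma}\label{basis}
$D$ is a flat pairing $\cE[-n-1]\times\cE[1]\to\cE[-n-2]$. The flat pairings (\ref{triple}) form the three-dimensional space
\begin{equation}\label{B}
B(f,h)=c_1D(\Box^{k-1}f,h)+c_2D(\Box^{k-1}h,f)+c_3\Box^k(fh).
\end{equation}
\end{lemma}
\begin{proof}
Invariance under Euclidean motions and dilations gives a unique expression
$$B(f,h)=\sum_{i+j+l=k}\beta_{ijl}\,\Box^l(\Box^if\,\Box^jh).$$
The commutator of $\Box^i:\cE[w]\to\cE[w-2i]$ with the special conformal generator in direction $\Upsilon$ is a fixed non-zero multiple of $i(w+N-i)\partial_\Upsilon\Box^{i-1}$. This gives the invariance of $D$. For $B$, we compare the terms in which $\partial_\Upsilon$ falls on $f$ and those in which it falls on $h$. Invariance is then equivalent to
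$$(i+1)(k-2-i)\beta_{i+1,j,l}=(j+1)(k-2-j)\beta_{i,j+1,l}=(l+1)(k-1-l)\beta_{i,j,l+1}$$
for $i+j+l=k-1$.

The equations for $(k-1,0,0)$ fix the three coefficients with $i\geq k-1$ up to a common factor. The same holds for $j\geq k-1$. These solutions and the free coefficient $\beta_{00k}$ give (\ref{B}).

The remaining coefficients have $i,j\leq k-2$ and $l\leq k-1$, and by symmetry we may assume $i\geq1$. Then
$$i(k-1-i)\beta_{ijl}=(l+1)(k-1-l)\beta_{i-1,j,l+1},$$
so they vanish by descending induction on $l$, starting at $l=k-1$.
\end{proof}

By Theorem~\ref{one}, $D$ has a curved analogue. We fix one and denote it by $D$ as well.

Suppose now that a pairing $B$ as in (\ref{B}) has a curved analogue $\bar B$. After averaging over the two orientations, we may assume that the formula for $\bar B$ does not contain the volume form. Conformal invariance of such a formula is a polynomial identity in jets, so it holds in every signature. We work in Lorentzian signature.

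\subsection{A family of metrics}
We test $\bar B$ on conformally Einstein metrics, an idea that is also used in \cite{gh}. The metrics are pp-waves, whose ambient metrics were studied in \cite{ln}.

Take coordinates $u,v,y_1,\dots,y_{n-2}$, with $\Box=2\partial_u\partial_v+\sum\partial_{y_i}^2$. For a polynomial $\psi(\rho,u,y)$ define
\begin{align*}
g_\psi&=2\,du\,dv+dy^2+\psi|_{\rho=0}\,du^2,\\
\tilde g_\psi&=2\rho\,d\tau^2+2\tau\,d\tau\,d\rho+\tau^2(2\,du\,dv+dy^2+\psi\,du^2).
\end{align*}
The Laplacian of $\tilde g_\psi$ acts on homogeneous functions by
\begin{equation}\label{laplace}
\tilde\Delta(\tau^w\varphi)=\tau^{w-2}\big(-2\rho\partial_\rho^2+(n+2w-2)\partial_\rho+\Box-\psi\partial_v^2\big)\varphi.
\end{equation}
For $Q=2\tau^2\rho$ this gives $[\tilde\Delta,Q]=4\tau\partial_\tau+2(n+2)$. As in \cite{gjms}, it follows that
$$L_j^\psi f=\tilde\Delta^j(\tau^{j-N}\varphi)|_{\tau=1,\rho=0},\qquad\text{where }\varphi|_{\rho=0}=f,$$
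does not depend on the extension $\varphi$. Also $L_j^0=\Box^j$. Using the operator $D$ of the metric $g_\psi$, put
$$B^\psi(f,h)=c_1D(L^\psi_{k-1}f,h)+c_2D(L^\psi_{k-1}h,f)+c_3L^\psi_k(fh).$$
We compare this with $\bar B$ to first order:
$$\Theta(\psi)f=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\big(B^{\epsilon\psi}-\bar B_{g_{\epsilon\psi}}\big)(f,1).$$
Then $\Theta(\psi)$ is a differential operator with polynomial coefficients. It depends linearly on $\psi$, and equivariantly under rotations of $y$.

\begin{lemma}\label{einstein}
Let $\psi=\Psi(\sigma,u,y_2)$, where $\sigma=y_1^2-2\rho$ and $\Psi$ is a polynomial with
\begin{equation}\label{siklos}
4\sigma\Psi_{\sigma\sigma}+(6-2n)\Psi_\sigma+\Psi_{y_2y_2}=0.
\end{equation}
Then $\Theta(\psi)=0$.
\end{lemma}
\begin{proof}
It suffices to work where $y_1>0$. Put $\hat g=y_1^{-2}g_\psi$ and $\phi=\psi|_{\rho=0}$. Then
$$\mathrm{Ric}(\hat g)+(n-1)\hat g=-\tfrac12\Big(\sum_i\partial_{y_i}^2\phi-\frac{n-2}{y_1}\,\partial_{y_1}\phi\Big)du^2,$$
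which vanishes by (\ref{siklos}). The same is true for $\epsilon\psi$. So we have a family of Einstein metrics $\hat g_\epsilon$ with fixed scalar curvature, and $\hat g_0$ has constant curvature.

Put $r=\sqrt\sigma$, $Y=\tau y_1$ and $s=\tau r$. We have
$$2\rho\,d\tau^2+2\tau\,d\tau\,d\rho+\tau^2dy_1^2=dY^2-ds^2+\tau^2dr^2.$$
Hence $\tilde g_\psi=dY^2-ds^2+s^2\hat g$, where $\hat g$ is written with $r$ in place of $y_1$. Therefore
$$\tilde\Delta(s^w\hat f)=s^{w-2}\big(\Delta_{\hat g}-w(w+n-1)\big)\hat f$$
for $\hat f$ independent of $Y$ and $s$. So, in the scale $\hat g$, the operator $L_j^\psi$ is a polynomial in $\Delta_{\hat g}$ whose coefficients do not depend on $\psi$. This is the product formula of \cite{go}.

In the scale $\hat g_\epsilon$, the difference $B^{\epsilon\psi}-\bar B$ is thus a fixed linear combination of complete contractions. Since the metrics are Einstein, we can write it in terms of the symmetrized covariant derivatives of the two arguments $\hat f,\hat h$ and the covariant derivatives of the Weyl tensor $C$. The difference vanishes for $\epsilon=0$, and the symmetrized derivatives at a point are arbitrary. So the terms without $C$ cancel identically. The derivative at $\epsilon=0$ is therefore a combination of contractions of
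$$\nabla^j\dot C\otimes\nabla^{(i)}\hat f\otimes\nabla^{(l)}\hat h,$$
where $\nabla$ belongs to $\hat g_0$, and $\dot C$ is the first variation of $C$. This tensor is trace-free and divergence-free.

The density $h=1$ is represented by $\hat h=1/y_1$, and $\nabla\nabla\hat h=\hat h\,\hat g_0$. So we may assume $l\leq1$. At most one index of $\dot C$ is then contracted with $\nabla^{(l)}\hat h$. In a non-zero term, at most two are contracted with the symmetric tensor $\nabla^{(i)}\hat f$, and none is contracted with another index of $\dot C$. So one index of $\dot C$ is contracted with a derivative in $\nabla^j\dot C$. Move that derivative to the innermost position, where it gives zero. As $\hat g_0$ has constant curvature, the commutators are contractions of the same form with $j$ replaced by $j-2$. By induction on $j$, all terms vanish.
\end{proof}

\begin{lemma}\label{average}
$\Theta(u\rho^N)=0$.
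\end{lemma}
\begin{proof}
The polynomial $\Psi=u\sum_{j=0}^Nb_j\sigma^jy_2^{n-2j}$ solves (\ref{siklos}) if $b_0=1$ and
$$2(j+1)(2j+3-n)b_{j+1}+(n-2j)(n-2j-1)b_j=0,\qquad0\leq j<N.$$
Since $n$ is even, these equations can be solved, and $b_N\neq0$. In the variables $\rho,y_1,y_2$, equation (\ref{siklos}) reads
$$\big(-2\rho\partial_\rho^2+(n-2)\partial_\rho+\partial_{y_1}^2+\partial_{y_2}^2\big)\psi=0.$$
Average $\psi$ over the rotations of the $(y_1,y_2)$-plane. The result is a solution of the form
$$\bar\psi=u\sum_{j=0}^Na_j\rho^j(y_1^2+y_2^2)^{N-j},\qquad a_N=(-2)^Nb_N\neq0.$$
Its coefficients satisfy $(j+1)(n-2-2j)a_{j+1}+(n-2j)^2a_j=0$. Taking $j=N-1$ gives $a_{N-1}=0$, and then $a_j=0$ for all $j<N$. So $\bar\psi=a_Nu\rho^N$. On the other hand, $\Theta(\bar\psi)=0$ by Lemma~\ref{einstein}, linearity and equivariance.
\end{proof}

\subsection{The obstruction}
For $\psi=u\rho^N$ the metrics $g_{\epsilon\psi}$ all equal the flat metric. So $\bar B$ and $D$ do not vary, and only the operators $L_j$ contribute to $\Theta(\psi)$. Let $\tilde\Delta_0$ be the operator (\ref{laplace}) with $\psi=0$. The first variation of $L_j$ is
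$$\dot L_jf=-\sum_{i=0}^{j-1}\tilde\Delta_0^{\,j-1-i}\big(\tau^{j-N-2i-2}\rho^Nu\,\partial_v^2\Box^if\big)\Big|_{\tau=1,\rho=0}.$$
At least $N$ applications of $\tilde\Delta_0$ are needed to remove $\rho^N$. For $\varphi$ independent of $\rho$,
$$\tilde\Delta_0^N(\tau^w\rho^N\varphi)|_{\tau=1,\rho=0}=2^NN!\,w(w-1)\cdots(w-N+1)\,\varphi.$$
For $j=k-1$ only $i=0$ contributes, with $w=-1$. For $j=k$ the term $i=1$ has $w=-2$, and the term $i=0$ is a multiple of $\Box(u\partial_v^2f)$. Thus
$$\dot L_{k-1}=\alpha\,u\partial_v^2,\qquad\dot L_k=\mu\,u\partial_v^2\Box+\nu\,\Box\circ u\partial_v^2,\qquad\text{with }\alpha\neq0,\ \mu\neq0.$$
We have $\dot L_{k-1}1=0$ and $D(F,1)=\Box F/(k(k-1))$. So Lemma~\ref{average} says that
$$\Big(\frac{c_1\alpha}{k(k-1)}+c_3\nu\Big)\Box\circ u\partial_v^2+c_3\mu\,u\partial_v^2\Box=0.$$
The two operators are linearly independent, because $\Box\circ u\partial_v^2=u\partial_v^2\Box+2\partial_v^3$. Hence $c_3=0$, and then $c_1=0$. Exchanging the two arguments of $\bar B$ gives $c_2=0$. This proves our last theorem.

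\begin{theorem}[Main result 3]\label{three}
Let $n\geq4$ be even. In any signature, the flat conformal pairings $\cE[1]\times\cE[1]\to\cE[-n-2]$ form a three-dimensional space, and $m=1$. Every invariant pairing between these bundles vanishes on conformally flat manifolds. In particular, no non-zero flat pairing between them has a curved analogue.
\end{theorem}

\section{Outlook}
Two questions are not settled here.
\begin{enumerate}
\item In Theorem~\ref{three} we have $d=3$ and $t=n+4$. So some restriction on $t$ is necessary in part 2 of Theorem~\ref{one}, but we do not know whether $t\leq d+1$ is the best one.
\item For $t\geq d$ we have only a lower bound for the number of flat pairings. An exact count in general is likely to require an understanding of all homomorphisms between generalized Verma modules.
\end{enumerate}

\end{document}
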